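\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\YYY}{\mathcal{Y}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vect}{span}
\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}

\title[3d cubic NLS at the threshold]{A short proof of the threshold
classification for the focusing 3d cubic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

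\begin{document}

\begin{abstract}
Duyckaerts and Roudenko classified the $H^1$ solutions of the focusing
3d cubic NLS equation with $M[u]E[u]=M[Q]E[Q]$, where $Q$ is the ground
state, and constructed the two special solutions $Q^\pm$ that appear in
the classification. We give a short proof of both results. The main
tool is a lower bound for the derivative of a localized interaction
virial functional, valid for every threshold function whose gradient is
smaller than that of $Q$. The proof uses no profile decomposition, no
compactness of trajectories, no modulation equations and no approximate
solutions, and it does not rely on scattering below the threshold.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{CP}
i\partial_t u+\Delta u+|u|^2u=0,\qquad u(0)=u_0\in H^1(\RR^3).
\end{equation}
Each $u_0$ generates a unique solution on a maximal interval
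$(T_-,T_+)$, with constant mass and energy
$$
M[u]=\int|u|^2,\qquad E[u]=\frac12\int|\nabla u|^2-\frac14\int|u|^4.
$$
By the \emph{symmetries} of \eqref{CP} we mean the scaling
$u\mapsto\lambda u(\lambda x,\lambda^2t)$, translations in space and
time, multiplication by $e^{i\theta}$, and the time reversal
$u\mapsto\overline u(x,-t)$. A solution \emph{scatters} as
$t\to\pm\infty$ if $e^{-it\Delta}u(t)$ has a limit in $H^1$ in that
direction.

Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^3=0$.
Solutions with $M[u]E[u]<M[Q]E[Q]$ were studied by Holmer and Roudenko
\cite{HR} and by Duyckaerts, Holmer and Roudenko \cite{DHR}, using the
method of Kenig and Merle \cite{KM}. They scatter if
$\|u_0\|_2\|\nabla u_0\|_2<\|Q\|_2\|\nabla Q\|_2$. Under the opposite
inequality they blow up in finite time, provided $u_0$ is radial or of
finite variance ($|x|u_0\in L^2$). At the threshold
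\begin{equation}\label{E:ME}
M[u]E[u]=M[Q]E[Q]
\end{equation}
there are further possibilities. Following the work of Duyckaerts and
Merle \cite{DM} on the energy-critical equation, Duyckaerts and Roudenko
\cite[Theorems 2 and 3]{DR} proved the next two theorems.

\begin{theo}\label{T:existence}
There are $e_0>0$ and radial solutions $Q^+$, $Q^-$ of \eqref{CP}, with
data $Q_0^\pm\in\bigcap_{s\in\RR}H^s$, that have the following
properties.
\begin{enumerate}
\item Both have the mass and energy of $Q$, exist for all $t\ge0$, and
satisfy $\|Q^\pm(t)-e^{it}Q\|_{H^1}\le Ce^{-e_0t}$ for $t\ge0$.
\item $\|\nabla Q_0^-\|_2<\|\nabla Q\|_2$. The solution $Q^-$ is global
and scatters as $t\to-\infty$.
\item $\|\nabla Q_0^+\|_2>\|\nabla Q\|_2$, and $T_-(Q^+)>-\infty$.
\end{enumerate}
\end{theo}

\begin{theo}\label{T:classification}
Suppose that a solution $u$ of \eqref{CP} satisfies \eqref{E:ME}.
\begin{enumerate}
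\item\label{sub} When $\|u_0\|_2\|\nabla u_0\|_2<\|Q\|_2\|\nabla Q\|_2$,
it scatters in both time directions or is $Q^-$ up to the symmetries.
\item\label{crit} When $\|u_0\|_2\|\nabla u_0\|_2=\|Q\|_2\|\nabla Q\|_2$,
it is $e^{it}Q$ up to the symmetries.
\item\label{super} When $\|u_0\|_2\|\nabla u_0\|_2>\|Q\|_2\|\nabla Q\|_2$
and $u_0$ is radial or of finite variance, it has a bounded interval of
existence or is $Q^+$ up to the symmetries.
\end{enumerate}
\end{theo}

Our purpose is to give a simpler proof of these theorems. In \cite{DR},
case \eqref{sub} starts from the scattering theorem of \cite{DHR} and a
profile decomposition, which make a nonscattering trajectory precompact
modulo a translation $x(t)$. One then shows that the momentum vanishes
and that $x(t)=o(t)$. Two localized virial arguments, coupled with
modulation equations, bound $x(t)$ and give exponential convergence. The
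special solutions are built from approximate solutions of high order,
and are identified by repeatedly improving a rate of decay. The
extension to other powers and dimensions in \cite{CFR} follows the same
plan.

We replace the compactness argument by one inequality. Normalize
$M[u]=M[Q]$, and let
$\delta(u)=\big|\|\nabla Q\|_2^2-\|\nabla u\|_2^2\big|$. For each large
integer $N$ we define a translation-invariant functional $I_N$ such that,
for \emph{every} solution in case \eqref{sub},
\begin{equation}\label{E:key}
|I_N(u)|\le C_N\,\delta(u),\qquad
\frac{d}{dt}I_N(u)\ge\Big(c_0\|u\|_4^{12}-\frac{C_0}{N}\Big)\delta(u).
\end{equation}
If $u$ does not scatter, the average of $\|u\|_4^{12}$ over intervals of
a fixed length is bounded below, and \eqref{E:key} gives
$\int_0^\infty\delta\,dt<\infty$. In case \eqref{super}, the concavity of
a variance gives the same conclusion. The functional $I_N$ then turns
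integrability into exponential decay, and Lipschitz continuity of the
flow gives convergence to a fixed standing wave. Finally, the existence
and uniqueness of $Q^\pm$ each follow from one estimate on an integral
equation.

Several ingredients come from earlier work. Interaction Morawetz
functionals were introduced in \cite{CKSTT}. Dodson and Murphy
\cite{DoMu} combined them with a logarithmic average over scales and a
scattering criterion in order to reprove the theorem of \cite{DHR}; this
is the closest precedent for Section~\ref{S:sub}. At the threshold of the
energy-critical equation, interaction functionals are used together with
concentration-compactness by Su and Zhao \cite{SZ1} and by Chen and Wang
\cite{CW}. The passage from $u$ to $|u|$ in an interaction form appears
in \cite{SZ2,CW}, and measuring the gap to $Q$ in $L^4$ is an idea of
\cite{DR2}. The observation that localization errors vanish at the ground
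state, and can therefore be absorbed by $\delta$, is from \cite{DM,DR}.
Our treatment of $Q^\pm$ is the Lyapunov--Perron method, applied to
threshold problems by Yang, Zeng and Zhang \cite{YZZ1,YZZ2}, and the
linear estimate behind it is an elementary case of the trichotomy of Lin
and Zeng \cite{LZ}. What we add is the estimate \eqref{E:key} on the whole
lower part of the threshold set, with no compactness assumption, and the
short argument that it permits.

\begin{remark*}
We quote only standard facts about the Cauchy problem and classical
variational and spectral properties of $Q$. They are stated in
Section~\ref{S:prelim}, and they are inputs of \cite{DR} as well. No
result of \cite{DR}, \cite{HR} or \cite{DHR} is used.
\end{remark*}

Section~\ref{S:prelim} contains the preliminaries, and
Section~\ref{S:existence} constructs $Q^\pm$. In Section~\ref{S:near} we
define $I_N$ and show that integrability of $\delta$ implies exponential
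convergence. Sections~\ref{S:super} and~\ref{S:sub} prove this
integrability in cases \eqref{super} and \eqref{sub}, and determine the
behavior of $Q^\pm$ for negative time. Section~\ref{S:unique} proves
uniqueness and concludes. The appendices contain the proofs of a
coercivity lemma and of the scattering criterion.

\subsection*{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\RR^3)$, and $h_1=\re h$,
$h_2=\im h$. Function spaces are regarded as real vector spaces. The
scalar product of $H^1$ is
$\langle g,h\rangle=\re\int(\nabla g\cdot\nabla\overline h+g\overline h)$,
and $\dist$ is the associated distance. Positive constants $c,C$ may
change from line to line. They depend on the parameter $N$ only when this
is indicated.

\section{Preliminaries}\label{S:prelim}

\subsection{The ground state}
The function $Q$ is unique \cite{Kw}, belongs to the Schwartz class, and
satisfies $\|\nabla Q\|_2^2=3\|Q\|_2^2$ and $\|Q\|_4^4=4\|Q\|_2^2$. The
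sharp Gagliardo--Nirenberg inequality \cite{We83} reads
\begin{equation}\label{E:GN}
\frac{\|f\|_4^4}{\|Q\|_4^4}\le
\frac{\|f\|_2\|\nabla f\|_2^3}{\|Q\|_2\|\nabla Q\|_2^3},\qquad f\in H^1.
\end{equation}
Let $\OOO=\{e^{i\theta}Q(\cdot-x_0):\theta\in\RR,\ x_0\in\RR^3\}$, a
closed subset of $H^1$. Compactness of minimizing sequences
\cite[Theorem I.2]{Li} and the uniqueness of $Q$ give
\begin{equation}\label{E:Lions}
\big(\|f_n\|_2,\|\nabla f_n\|_2,\|f_n\|_4\big)\to
\big(\|Q\|_2,\|\nabla Q\|_2,\|Q\|_4\big)
\ \Longrightarrow\ \dist(f_n,\OOO)\to0.
\end{equation}

\subsection{The Cauchy problem}
We refer to \cite{Ca} for the following facts. Solutions are continuous
in $H^1$ and locally in $L^{8/3}_tW^{1,4}_x$. Their $H^1$ norm tends to
infinity at a finite endpoint of $(T_-,T_+)$. Radial symmetry, finite
variance and $H^m$ regularity persist on $(T_-,T_+)$. For an interval
$J\ni t_1$, the Strichartz estimate is
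\begin{equation}\label{E:Str}
\|u\|_{L^\infty(J,H^1)\cap L^{8/3}(J,W^{1,4})}\le
C\|u(t_1)\|_{H^1}+C\|(i\partial_t+\Delta)u\|_{L^{8/5}(J,W^{1,4/3})}.
\end{equation}
Since the nonlinearity is polynomial, the contraction argument based on
\eqref{E:Str} gives locally Lipschitz dependence on the data. In
particular, if $\|u_0-Q\|_{H^1}$ is small, then $u$ exists on $J=[-1,1]$
and
\begin{equation}\label{E:Lip}
\|u-e^{it}Q\|_{L^\infty(J,H^1)\cap L^{8/3}(J,W^{1,4})}
\le C\|u_0-Q\|_{H^1}.
\end{equation}
The dispersive estimate and density show that $\|e^{it\Delta}f\|_4\to0$
as $|t|\to\infty$ for every $f\in H^1$. Thus scattering implies
$\|u(t)\|_4\to0$. We need a form of the converse, which is proved in
Appendix~\ref{A:scatt}.

\begin{lemma}\label{L:scatt}
Let $u$ be a solution that is bounded in $H^1$ on $[0,\infty)$ and does
not scatter as $t\to+\infty$. Then there are $T,\eta>0$ such that
$\int_t^{t+T}\|u(s)\|_4^{12}\,ds\ge\eta$ for all $t\ge0$.
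\end{lemma}

\subsection{Separation of the gradient}\label{SS:sep}
After scaling, \eqref{E:ME} says that $u$ takes its values in
$$
\Sigma=\{f\in H^1: M[f]=M[Q],\ E[f]=E[Q]\}.
$$
We call such a $u$ a \emph{threshold solution}. For $f\in\Sigma$ put
$\dd(f)=\|\nabla Q\|_2^2-\|\nabla f\|_2^2$ and $\delta(f)=|\dd(f)|$, and
write $\delta(t)=\delta(u(t))$. Since $E[f]=E[Q]$ and
$2\|\nabla Q\|_2^2=\frac32\|Q\|_4^4$,
\begin{equation}\label{E:d}
\|f\|_4^4=\|Q\|_4^4-2\dd(f),\qquad
2\|\nabla f\|_2^2-\tfrac32\|f\|_4^4=\dd(f).
\end{equation}
If $\dd(f)=0$, then $f\in\OOO$ by \eqref{E:Lions}. Hence, by uniqueness
for \eqref{CP}, a threshold solution either equals $e^{it}q$ with
$q\in\OOO$, or $\dd(u(t))$ never vanishes and so has constant sign. If
this sign is positive, then $u$ is bounded in $H^1$ and therefore global.

\subsection{The linearized operator}\label{SS:lin}
Let $L_+=1-\Delta-3Q^2$ and $L_-=1-\Delta-Q^2$. The function
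$e^{it}(Q+h)$ solves \eqref{CP} if and only if
\begin{equation}\label{E:h}
\partial_th+\LLL h=R(h),
\end{equation}
where $\LLL h=-L_-h_2+iL_+h_1$ and $R(h)=i(2Q|h|^2+Qh^2+|h|^2h)$. We use
two known spectral facts.
\begin{itemize}
\item $L_-$ is nonnegative, with kernel $\RR Q$. The operator $L_+$ has
exactly one negative eigenvalue, counted with multiplicity, and its
kernel is spanned by the $\partial_jQ$ \cite{We85,Kw,CGNT}.
\item $\LLL$ has a simple eigenvalue $e_0>0$, with a Schwartz
eigenfunction $\YYY_+=\YYY_1+i\YYY_2$ \cite{Gr}.
\end{itemize}
The connected group $SO(3)$ acts isometrically, hence trivially, on the
line $\RR\YYY_+$. So $\YYY_+$ is radial. The function
$\YYY_-=\overline{\YYY_+}$ satisfies $\LLL\YYY_-=-e_0\YYY_-$. On $H^1$
define the symmetric form $B$ and its kernel $\KKK$ by
$$
B(g,h)=\int(L_+g_1)h_1+\int(L_-g_2)h_2,\qquad
\KKK=\vect\{iQ,\partial_1Q,\partial_2Q,\partial_3Q\}.
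$$
Note that $B(Q,h)=-2\int Q^3h_1$, and that $Q$ is a critical point of
$E+\frac12M$ with Hessian $B$. Expanding this functional and the first
identity in \eqref{E:d}, we find that for $Q+h\in\Sigma$ with
$\|h\|_{H^1}\le1$,
\begin{equation}\label{E:exp}
B(h,h)=O\big(\|h\|_{H^1}^3\big),\qquad
\dd(Q+h)=B(Q,h)+O\big(\|h\|_{H^1}^2\big).
\end{equation}
The next lemma is proved in Appendix~\ref{A:coer}.

\begin{lemma}\label{L:coer}
Let $Z\in H^1$ satisfy $B(Z,Z)<0$. Then $B(Q,Z)\ne0$, and there are
$c,C>0$ such that
$$
c\dist(h,\KKK)^2\le B(h,h)+C\,B(h,Z)^2\qquad\text{for all }h\in H^1.
$$
\end{lemma}

The lemma applies to $Z=Q$. It also applies to $Z=\YYY_1$. Indeed, the
equations $L_+\YYY_1=e_0\YYY_2$ and $L_-\YYY_2=-e_0\YYY_1$ show that
$L_-\YYY_2\ne0$, and that $B(\YYY_1,\YYY_1)=-\int(L_-\YYY_2)\YYY_2<0$.
We may thus choose the sign of $\YYY_+$ so that
\begin{equation}\label{E:sign}
B(Q,\YYY_+)=B(Q,\YYY_1)<0.
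\end{equation}

As a bounded perturbation of $i(1-\Delta)$, the operator $\LLL$ generates
a strongly continuous group on each $H^s$. This group fixes the elements
of $\KKK$. It preserves $B$, because $B(\LLL g,h)=-B(g,\LLL h)$. It
follows that $B(\YYY_\pm,\YYY_\pm)=0$, and hence
$B(\YYY_+,\YYY_-)=2B(\YYY_1,\YYY_1)\ne0$. Set
$$
\alpha_\pm(h)=\frac{B(h,\YYY_\mp)}{B(\YYY_+,\YYY_-)},\qquad
\Pi h=\alpha_+(h)\YYY_+.
$$
Then $\Pi$ is a projection that commutes with the group, and
$e^{-t\LLL}\Pi=e^{-e_0t}\Pi$.

\begin{lemma}\label{L:group}
For $t\ge0$ and odd integers $m\ge1$,
$$
\|e^{t\LLL}(1-\Pi)\|_{H^1\to H^1}\le C(1+t),\qquad
\|e^{t\LLL}\|_{H^m\to H^m}\le C_me^{e_0t}.
$$
\end{lemma}

\begin{proof}
Write $h=\Pi h+\alpha_-(h)\YYY_-+g$, so that $B(g,\YYY_\pm)=0$. The
function $g(t)=e^{t\LLL}g$ satisfies the same orthogonality conditions,
and $B(g(t),g(t))$ is constant. Lemma~\ref{L:coer} with $Z=\YYY_1$ gives
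$\dist(g(t),\KKK)\le C\|h\|_{H^1}$. For $0\le s\le1$, the operators
$e^{s\LLL}-1$ are uniformly bounded and vanish on $\KKK$. Therefore
$\|g(t+s)-g(t)\|_{H^1}\le C\|h\|_{H^1}$, and
$\|g(t)\|_{H^1}\le C(1+t)\|h\|_{H^1}$. Since
$e^{t\LLL}\YYY_\pm=e^{\pm e_0t}\YYY_\pm$, this proves the first bound,
and the second for $m=1$. The other cases follow by induction, because
$\|\LLL h\|_{H^m}+\|h\|_{H^m}$ is equivalent to $\|h\|_{H^{m+2}}$.
\end{proof}

\section{Construction of the special solutions}\label{S:existence}

\begin{prop}\label{P:existence}
There are radial solutions $h^+$, $h^-$ of \eqref{E:h} on an interval
$[t_*,\infty)$, with values in $\bigcap_sH^s$, such that
\begin{equation}\label{E:hpm}
\|h^\pm(t)\mp e^{-e_0t}\YYY_+\|_{H^1}\le Ce^{-2e_0t},\qquad t\ge t_*.
\end{equation}
\end{prop}

\begin{proof}
Fix an odd $m\ge3$. We solve
\begin{equation}\label{E:fix}
h(t)=\pm e^{-e_0t}\YYY_+-\int_t^\infty e^{(s-t)\LLL}R(h(s))\,ds
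\end{equation}
in the set of radial $h\in C([t_m,\infty),H^m)$ such that
$$
\|h\|_*:=\sup_{t\ge t_m}e^{e_0t}\|h(t)\|_{H^m}\le2\|\YYY_+\|_{H^m},
$$
where $t_m\ge0$. Since $H^m$ is an algebra, Lemma~\ref{L:group} gives,
for $h,k$ in this set,
\begin{align*}
\int_t^\infty\big\|e^{(s-t)\LLL}\big(R(h)-R(k)\big)(s)\big\|_{H^m}ds
&\le C_m\|h-k\|_*\int_t^\infty e^{e_0(s-t)}e^{-2e_0s}ds\\
&\le C_me^{-2e_0t}\|h-k\|_*.
\end{align*}
Recall that $R(0)=0$. For $t_m$ large, the right side of \eqref{E:fix} is
thus a contraction of the set into itself. The fixed point solves
\eqref{E:h} and satisfies \eqref{E:hpm} in the $H^m$ norm.

Let $h^\pm$ be the fixed point for $m=3$, and let $t_*=t_3$. On a
sufficiently late half-line, the fixed point for any other $m$ belongs to
the set used for $m=3$, so it agrees there with $h^\pm$. Persistence of
regularity completes the proof.
\end{proof}

\begin{remark}\label{R:Qpm}
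Define $Q^\pm(t)=e^{it}\big(Q+h^\pm(t+t_*)\big)$, extended to its maximal
interval. By \eqref{E:hpm} and the conservation laws, $Q^\pm$ is a
threshold solution and Theorem~\ref{T:existence}(a) holds. By
\eqref{E:exp} and \eqref{E:sign}, $\dd(Q^+)<0<\dd(Q^-)$ for large $t$,
hence for all $t$. In particular $Q^-$ is global. Only the behavior for
negative time remains to be proved; see Remarks~\ref{R:Q+}
and~\ref{R:Q-}.
\end{remark}

\section{Virial estimates near the ground state}\label{S:near}

The following criterion will be used on both sides of the ground state.

\begin{prop}\label{P:conv}
Let $u$ be a threshold solution with $T_+=\infty$ and
$\int_0^\infty\delta(t)\,dt<\infty$. Then there are $q\in\OOO$ and
$c,C>0$ such that
\begin{equation}\label{E:conv}
\|u(t)-e^{it}q\|_{H^1}\le Ce^{-ct},\qquad t\ge0.
\end{equation}
\end{prop}

\subsection{Distance to the orbit}
Let $\Sigma_0=\{f\in\Sigma:\delta(f)\le\|\nabla Q\|_2^2\}$. This set is
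bounded in $H^1$ and contains every $f\in\Sigma$ with $\dd(f)>0$. The
next proof is a nearest-point argument in the manner of \cite{BE}.

\begin{lemma}\label{L:dist}
Every $f\in\Sigma_0$ can be written as $f=e^{i\theta}(Q+h)(\cdot-x_0)$
with $\|h\|_{H^1}\le C\delta(f)$. If $f$ is radial, one can take $x_0=0$.
\end{lemma}

\begin{proof}
As $\Sigma_0$ is bounded, we may assume that $\delta(f)$ is small. Then
$\dist(f,\OOO)$ is small by \eqref{E:Lions} and \eqref{E:d}. This
distance is attained, since $Q(\cdot-x_0)\rightharpoonup0$ as
$|x_0|\to\infty$. At a minimizing pair $(\theta,x_0)$, the function $h$
is orthogonal to $\KKK$ in $H^1$. Lemma~\ref{L:coer} with $Z=Q$ and
\eqref{E:exp} give
$$
c\|h\|_{H^1}^2\le C\|h\|_{H^1}^3+C\delta(f)^2,
$$
and the first assertion follows.

If $f$ is radial, then $e^{i\theta}Q(\cdot+x_0)$ is also within
$C\delta(f)$ of $f$. The norm $\|Q(\cdot+z)-Q\|_{H^1}$ is comparable to
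$\min(1,|z|)$. Taking $z=2x_0$ and then $z=-x_0$, we obtain
$\|Q(\cdot-x_0)-Q\|_{H^1}\le C\delta(f)$.
\end{proof}

Lemma~\ref{L:dist} and \eqref{E:Lip} give $\delta_0>0$ with the following
property. If $u$ is a threshold solution and $\delta(t)\le\delta_0$, then
for some $q\in\OOO$ we have $\|e^{-is}u(s)-q\|_{H^1}\le C\delta(t)$ for
all $s\in[t-1,t+1]$. Consequently,
\begin{equation}\label{E:step}
\delta(s)+\|e^{-is}u(s)-e^{-it}u(t)\|_{H^1}\le C\delta(t)
\qquad\text{if }\delta(t)\le\delta_0,\ |s-t|\le1.
\end{equation}

\subsection{The interaction virial functional}
Fix a smooth, radial, nonincreasing function $\chi$ that equals $1$ for
$|x|\le1$ and $0$ for $|x|\ge2$. For an integer $N\ge1$, set
$$
\chi_n(x)=\chi(2^{-n}x),\qquad
\psi=\frac1N\sum_{n=1}^N\chi_n^2,\qquad X(x)=\psi(x)\,x.
$$
The matrix $DX=\psi\,\Id+x\otimes\nabla\psi$ is symmetric, and
$DX\le\Id$. The derivatives of $\chi_n$ vanish outside
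$\Omega_n=\{2^n<|x|<2^{n+1}\}$. These annuli are disjoint, so
\begin{equation}\label{E:X1}
|DX-\psi\,\Id|+|\Delta\dv X|\le\frac CN\,\mathbf 1_{\{|x|\ge2\}}.
\end{equation}
Moreover $0\le N(1-\psi(x))\le\#\{n\ge1:2^n<|x|\}\le|x|^2$. Hence
\begin{equation}\label{E:X2}
\omega(x):=|DX(x)-\Id|+|\Delta\dv X(x)|\le C\min\big(1,|x|^2/N\big).
\end{equation}

For $f\in H^1$ let $p=\im(\overline f\,\nabla f)$, and define
\begin{align*}
I_N(f)&=\iint X(x-y)\cdot p(x)\,|f(y)|^2\,dx\,dy,\\
V_N(f,y)&=\int\Big[2\,DX(x-y)\nabla f\cdot\nabla\overline f
-\tfrac12(\dv X)(x-y)|f|^4\\
&\hspace{12em}-\tfrac12(\Delta\dv X)(x-y)|f|^2\Big]dx,\\
F_N(f)&=\int V_N(f,y)|f(y)|^2\,dy
-2\iint DX(x-y)p(x)\cdot p(y)\,dx\,dy.
\end{align*}
A solution $u$ satisfies the local conservation laws
$$
\partial_t|u|^2=-2\dv p,\qquad
\partial_tp_j=-2\sum_k\partial_k\re(\partial_ju\,\partial_k\overline u)
+\tfrac12\partial_j\big(\Delta|u|^2+|u|^4\big).
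$$
Since $X$ is smooth and compactly supported, integration by parts gives
\begin{equation}\label{E:virial}
\frac d{dt}\int X(x-y)\cdot p(x,t)\,dx=V_N(u(t),y),\qquad
\frac d{dt}I_N(u(t))=F_N(u(t)).
\end{equation}
As usual, these identities extend from smooth to $H^1$ solutions by
approximation. The functionals $I_N$ and $F_N$ are invariant under
translations and phase rotations, and $I_N(\overline f)=-I_N(f)$.

\begin{lemma}\label{L:near}
For $f\in\Sigma_0$ we have $|I_N(f)|\le C_N\delta(f)$. Furthermore, there
are $\delta_1>0$ and $N_1$ such that, if $N\ge N_1$, $f\in\Sigma$ and
$\delta(f)\le\delta_1$, then
\begin{align}
\label{E:Fnear}|F_N(f)-M[Q]\dd(f)|&\le\tfrac12M[Q]\delta(f),\\
\label{E:Vnear}|V_N(f,0)-\dd(f)|&\le\tfrac12\delta(f)
\qquad\text{if $f$ is radial.}
\end{align}
\end{lemma}

\begin{proof}
Let $f\in\Sigma_0$ and $\delta=\delta(f)$. By Lemma~\ref{L:dist}, we may
assume in all three estimates that $f=Q+h$ with
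$\|h\|_{H^1}\le C\delta$. As $Q$ is real, $\|p\|_1\le C\delta$. This
gives the bound on $I_N$, and shows that the second term of $F_N(f)$ is
$O(\delta^2)$.

By \eqref{E:d}, $V_N(f,y)-\dd(f)$ is the integral defining $V_N(f,y)$
with $DX$ replaced by $DX-\Id$ and $\dv X$ replaced by $\dv X-3$. This
integral vanishes at $f=Q$ for every $y$, as we see by applying
\eqref{E:virial} to $e^{it}Q$. Expanding it in $h$, we get
$$
|V_N(f,y)-\dd(f)|\le
C\int\omega(x-y)\big(|\nabla Q||\nabla h|+Q|h|\big)dx+C\delta^2.
$$
Put $\eps_N(y)=\min\big(1,(1+|y|^2)/N\big)$. By \eqref{E:X2},
$\omega(x-y)\le C(1+|x|^2)\eps_N(y)$. The decay of $Q$ then yields
\begin{equation}\label{E:Vy}
|V_N(f,y)-\dd(f)|\le C\big(\eps_N(y)+\delta\big)\delta.
\end{equation}
Taking $y=0$ gives \eqref{E:Vnear} for $N$ large and $\delta$ small.
Next, integrate \eqref{E:Vy} against $|f(y)|^2$. Since
$\int\eps_N|f|^2\le2\int\eps_NQ^2+2\|h\|_2^2\le C(N^{-1}+\delta^2)$, we
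obtain $|F_N(f)-M[Q]\dd(f)|\le C(N^{-1}+\delta)\delta$. This gives
\eqref{E:Fnear}.
\end{proof}

\subsection{Proof of Proposition \ref{P:conv}}
Let $v(t)=e^{-it}u(t)$ and $D(t)=\int_t^\infty\delta(s)\,ds$. The
interval $[t,t+1]$ contains a point where $\delta\le D(t)$. For large
$t$, we can apply \eqref{E:step} at that point and find
\begin{equation}\label{E:Cauchy}
\delta(s)+\|v(s)-v(t)\|_{H^1}\le CD(t),\qquad t\le s\le t+1.
\end{equation}
In particular $\delta(t)\to0$. Fix $N=N_1$. By Lemma~\ref{L:near},
$I_N(u(t))\to0$. Recall that $\dd(u(t))$ does not change sign.
Integrating \eqref{E:Fnear} from $t$ to $\infty$ and using
\eqref{E:virial}, we get, for large $t$,
$$
\tfrac12M[Q]D(t)\le|I_N(u(t))|\le C\delta(t)=-CD'(t).
$$
Thus $D(t)\le Ce^{-ct}$. By \eqref{E:Cauchy}, $v(t)$ converges
exponentially in $H^1$ to some $q\in\Sigma$ with $\delta(q)=0$, that is,
to a point of $\OOO$.\qed

\section{Convergence to $Q$ when $\|\nabla u_0\|_2>\|\nabla Q\|_2$}
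\label{S:super}

\begin{prop}\label{P:super}
Let $u$ be a threshold solution with $\dd(u_0)<0$ and $T_+=\infty$.
Suppose that $u_0$ is radial or of finite variance. Then \eqref{E:conv}
holds for some $q\in\OOO$, and $T_->-\infty$.
\end{prop}

\begin{remark}\label{R:Q+}
The proposition applies to $Q^+$, and completes the proof of
Theorem~\ref{T:existence}(c).
\end{remark}

\begin{proof}[Proof of Proposition \ref{P:super}]
It suffices to find a $C^2$ function $z$ on $(T_-,\infty)$ such that
\begin{equation}\label{E:concave}
z\ge0,\qquad z''\le-\delta<0.
\end{equation}
Indeed, a nonnegative concave function on a right half-line is
nondecreasing. Hence $\int_0^\infty\delta\le z'(0)$, and
Proposition~\ref{P:conv} applies. A nonnegative concave function on $\RR$
is constant, so $T_-=-\infty$ is impossible.

\medskip\noindent\emph{Finite variance.}
Take $z=\frac12\int|x|^2|u|^2$. The virial identity \cite{Gl} and
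\eqref{E:d} give $z''=4\|\nabla u\|_2^2-3\|u\|_4^4=-2\delta$.

\medskip\noindent\emph{Radial data.}
We localize the variance, as in \cite{OT,DR}. Take $z=\int a|u|^2$, where
$a(x)=\int_0^{|x|}r\psi(r)\,dr$. The weight $a$ is bounded and
nonnegative, and $\nabla a=X$. By \eqref{E:virial}, $z''=2V_N(u,0)$. If
$\delta(t)\le\delta_1$ and $N\ge N_1$, then \eqref{E:concave} follows
from \eqref{E:Vnear}.

For the other times, use $DX\le\Id$, \eqref{E:X1}, \eqref{E:X2} and the
radial Sobolev inequality $|x|^2|u|^2\le C\|u\|_2\|\nabla u\|_2$ of
\cite{St}. They give
$$
V_N(u,0)\le\dd(u)+\frac CN\int\big(|x|^2|u|^4+|u|^2\big)
\le-\delta+\frac CN(1+\delta).
$$
When $N$ is large enough, this is at most $-\delta/2$ for all
$\delta\ge\delta_1$.
\end{proof}

\section{Convergence to $Q$ when $\|\nabla u_0\|_2<\|\nabla Q\|_2$}
\label{S:sub}

\begin{prop}\label{P:sub}
Let $u$ be a threshold solution with $\dd(u_0)>0$ that does not scatter
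as $t\to+\infty$. Then \eqref{E:conv} holds for some $q\in\OOO$, and $u$
scatters as $t\to-\infty$.
\end{prop}

\begin{remark}\label{R:Q-}
Since $\|Q^-(t)\|_4\to\|Q\|_4$ as $t\to+\infty$, the proposition applies
to $Q^-$. This completes the proof of Theorem~\ref{T:existence}.
\end{remark}

\subsection{The main inequality}

\begin{lemma}\label{L:main}
There are $c_0,C_0>0$ such that, for all $N\ge N_1$ and all $f\in\Sigma$
with $\dd(f)>0$,
$$
F_N(f)\ge\Big(c_0\|f\|_4^{12}-\frac{C_0}N\Big)\delta(f).
$$
\end{lemma}

\begin{proof}
Write $\delta=\delta(f)$. The functions under consideration are bounded
in $H^1$, and $\|f\|_4^4=\|Q\|_4^4-2\delta$. If $\delta\le\delta_1$, the
estimate follows from \eqref{E:Fnear}, provided $c_0$ is small. If
$\delta\ge\delta_1$, then $1\le\delta/\delta_1$, so it suffices to prove
\begin{equation}\label{E:far}
F_N(f)\ge c\,\delta\,\|f\|_4^{12}-\frac CN.
\end{equation}

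\noindent\emph{Step 1. Removing the phase.}
By \eqref{E:X1}, $F_N(f)$ differs by $O(1/N)$ from
$$
\iint\psi(x-y)\Big[\big(2|\nabla f(x)|^2-\tfrac32|f(x)|^4\big)|f(y)|^2
-2p(x)\cdot p(y)\Big]dx\,dy.
$$
Let $b=p/|f|$ where $f\ne0$, and $b=0$ elsewhere. Almost everywhere,
$$
|\nabla f|^2=\big|\nabla|f|\big|^2+|b|^2,\qquad
2p(x)\cdot p(y)\le|b(x)|^2|f(y)|^2+|b(y)|^2|f(x)|^2.
$$
Since $\psi$ is even and nonnegative, the contribution of $2|b|^2$
dominates the momentum term. Therefore
\begin{equation}\label{E:modulus}
F_N(f)\ge\int G(y)|f(y)|^2\,dy-\frac CN,
\end{equation}
where
$G(y)=\int\psi(x-y)\big(2\big|\nabla|f|\big|^2-\frac32|f|^4\big)\,dx$.

\medskip\noindent\emph{Step 2. The Gagliardo--Nirenberg inequality.}
Fix $y$, and let $g_n=\chi_n(\cdot-y)|f|$. The functions
$$
2|\nabla g_n|^2-\tfrac32g_n^4\qquad\text{and}\qquad
\chi_n^2(\cdot-y)\big(2\big|\nabla|f|\big|^2-\tfrac32|f|^4\big)
$$
agree outside $y+\Omega_n$. On that annulus they differ by at most
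$C(|\nabla f|^2+|f|^2+|f|^4)$. As the annuli are disjoint,
$$
G(y)\ge\frac1N\sum_{n=1}^N
\Big(2\|\nabla g_n\|_2^2-\tfrac32\|g_n\|_4^4\Big)-\frac CN.
$$
Now $\|g_n\|_2\le\|Q\|_2$ and $\|g_n\|_4\le\|f\|_4$. By \eqref{E:GN} and
the identity $2\|\nabla Q\|_2^2=\frac32\|Q\|_4^4$,
$$
2\|\nabla g_n\|_2^2\ge\frac32\|Q\|_4^{4/3}\|g_n\|_4^{8/3}
\ge\frac32\Big(\frac{\|Q\|_4^4}{\|f\|_4^4}\Big)^{1/3}\|g_n\|_4^4
\ge\Big(\frac32+\frac{\delta}{\|Q\|_4^4}\Big)\|g_n\|_4^4.
$$
The last step uses $(1-s)^{-1/3}\ge1+s/3$ with $s=2\delta/\|Q\|_4^4$.
Each $g_n$ equals $|f|$ on the ball $|x-y|\le2$. Hence \eqref{E:modulus}
gives
$$
F_N(f)\ge\frac{\delta\,H}{\|Q\|_4^4}-\frac CN,\qquad
H:=\iint_{|x-y|\le2}|f(x)|^4|f(y)|^2\,dx\,dy.
$$

\noindent\emph{Step 3. A lower bound for $H$.}
On a unit cube $U$, the Cauchy--Schwarz and Sobolev inequalities give
$\|f\|_{L^4(U)}^4\le C\|f\|_{L^2(U)}\|f\|_{H^1(U)}^3$. The diameter of
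$U$ is less than $2$, so
$$
\|f\|_{L^4(U)}^{12}\le C\|f\|_{L^4(U)}^4\|f\|_{L^2(U)}^2\|f\|_{H^1(U)}^6
\le CH\|f\|_{H^1(U)}^6.
$$
Take cube roots and sum over a tiling of $\RR^3$ by unit cubes. This
gives $\|f\|_4^4\le CH^{1/3}\|f\|_{H^1}^2$. Thus $H\ge c\|f\|_4^{12}$,
and \eqref{E:far} follows.
\end{proof}

\subsection{Proof of Proposition \ref{P:sub}}
By \S\ref{SS:sep}, $u$ is global and takes its values in $\Sigma_0$. Let
$T$ and $\eta$ be given by Lemma~\ref{L:scatt}.

We have $\delta(s)\le C\delta(t)$ whenever $|s-t|\le1$. This is
\eqref{E:step} if $\delta(t)\le\delta_0$, and follows from the
boundedness of $\delta$ otherwise. Hence there is $\Lambda$ such that
$\max_J\delta\le\Lambda\min_J\delta$ on every interval $J=[t,t+T]$. None
of $T$, $\eta$, $\Lambda$ depends on $N$. For $t\ge0$ and all
sufficiently large $N$, \eqref{E:virial} and Lemma~\ref{L:main} give
$$
I_N(u(t+T))-I_N(u(t))\ge
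\Big(\frac{c_0\eta}{\Lambda}-\frac{C_0T}{N}\Big)\max_J\delta
\ge\frac{c_0\eta}{2\Lambda T}\int_J\delta.
$$
Summing over consecutive intervals, we obtain
\begin{equation}\label{E:sum}
\frac{c_0\eta}{2\Lambda T}\int_0^{kT}\delta(t)\,dt
\le I_N(u(kT))-I_N(u_0),\qquad k=1,2,\dots
\end{equation}
By Lemma~\ref{L:near}, the right side is bounded in $k$. So $\delta$ is
integrable on $[0,\infty)$, and Proposition~\ref{P:conv} gives
\eqref{E:conv}.

In particular $I_N(u(kT))\to0$, and \eqref{E:sum} shows that
$I_N(u_0)<0$ for all large $N$. If $u$ did not scatter as $t\to-\infty$,
the same argument applied to $\overline u(x,-t)$ would give
$I_N(\overline{u_0})<0$ for all large $N$. This is impossible, since
$I_N(\overline{u_0})=-I_N(u_0)$.\qed

\section{Uniqueness and classification}\label{S:unique}

\begin{prop}\label{P:unique}
Let $u$ be a solution with $T_+=\infty$ such that
$\|u(t)-e^{it}Q\|_{H^1}\le Ce^{-ct}$ for $t\ge0$. Then either
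$u=e^{it}Q$, or $u(t)=e^{-it_0}Q^\pm(t+t_0)$ for some $t_0\in\RR$ and one
of the two signs.
\end{prop}

\subsection{Exponentially small solutions}
We first show that such a solution is determined by a single real number.

\begin{lemma}\label{L:unique}
For each $c>0$ there is $\eps>0$ with the following property. Let
$e^{it}(Q+h)$ and $e^{it}(Q+k)$ solve \eqref{CP} on $[0,\infty)$, and
suppose that
$$
\|h(t)\|_{H^1}+\|k(t)\|_{H^1}\le\eps e^{-ct}\quad(t\ge0),\qquad
\alpha_+(h(0))=\alpha_+(k(0)).
$$
Then $h=k$.
\end{lemma}

\begin{proof}
Let $w=h-k$, $r=R(h)-R(k)$ and $\nu=\|h\|_{W^{1,4}}+\|k\|_{W^{1,4}}$. In
dimension three, $\|fg\|_{H^1}\le C\|f\|_{W^{1,4}}\|g\|_{H^1}$. Therefore
$\|r\|_{H^1}\le C(\nu+\nu^2)\|w\|_{H^1}$. For small $\eps$,
\eqref{E:Lip} and H\"older's inequality in time give
$\int_j^{j+1}(\nu+\nu^2)\le C\eps e^{-cj}$ for $j=0,1,\dots$ Thus
\begin{equation}\label{E:r}
\int_0^\infty(1+s)\|r(s)\|_{H^1}\,ds\le
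C_c\,\eps\sup_{t\ge0}\|w(t)\|_{H^1}.
\end{equation}
We have $\partial_tw+\LLL w=r$ and $\Pi w(0)=0$. By Lemma~\ref{L:group}
and the exponential decay of $w$, the function
$e^{(\tau-t)\LLL}(1-\Pi)w(\tau)$ tends to $0$ in $H^1$ as
$\tau\to\infty$. Applying Duhamel's formula to $\Pi w$ from time $0$, and
to $(1-\Pi)w$ from time $\tau\to\infty$, we find
$$
w(t)=\int_0^te^{-e_0(t-s)}\Pi r(s)\,ds
-\int_t^\infty e^{(s-t)\LLL}(1-\Pi)r(s)\,ds.
$$
Lemma~\ref{L:group} and \eqref{E:r} now give
$\sup\|w\|_{H^1}\le C_c\,\eps\sup\|w\|_{H^1}$. So $w=0$ if $\eps$ is
small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:unique}]
Write $u=e^{it}(Q+h)$. We may assume $c\le e_0$; let $\eps$ be as in
Lemma~\ref{L:unique}. Choose $\sigma_0\ge t_*$ so large that, for
$\sigma\ge\sigma_0$ and $t\ge0$, the $H^1$ norms of $h(t+\sigma)$ and
$h^\pm(t+\sigma)$ are at most $\frac12\eps e^{-ct}$. By \eqref{E:hpm},
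$$
\alpha_+(h^\pm(\sigma))=\pm e^{-e_0\sigma}+O(e^{-2e_0\sigma}).
$$
By continuity, these two functions of $\sigma\in[\sigma_0,\infty)$
together take every sufficiently small nonzero value. Fix a large
$\tau\ge\sigma_0$. Then $\alpha_+(h(\tau))$ is either $0$ or equal to
$\alpha_+(h^\pm(\sigma))$ for some sign and some $\sigma\ge\sigma_0$.
Lemma~\ref{L:unique} gives $h(\cdot+\tau)=0$ in the first case, and
$h(\cdot+\tau)=h^\pm(\cdot+\sigma)$ in the second. The result follows
from uniqueness for \eqref{CP}, with $t_0=\sigma-\tau-t_*$.
\end{proof}

\subsection{Proof of Theorem \ref{T:classification}}
After scaling, $u$ is a threshold solution, and the three cases are
$\dd(u_0)>0$, $\dd(u_0)=0$ and $\dd(u_0)<0$. Case \eqref{crit} was
settled in \S\ref{SS:sep}.

In case \eqref{sub}, suppose that $u$ fails to scatter in some time
direction. In case \eqref{super}, suppose that its interval of existence
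is unbounded in some direction. By time reversal, we may assume that this
is the positive direction. Proposition~\ref{P:sub} or
Proposition~\ref{P:super} gives \eqref{E:conv}. After a translation and a
phase rotation we have $q=Q$, and Proposition~\ref{P:unique} applies. The
sign of $\dd(u)$ shows that, up to the symmetries, $u=Q^-$ in case
\eqref{sub} and $u=Q^+$ in case \eqref{super}.\qed

\appendix

\section{Proof of the coercivity lemma}\label{A:coer}

We prove Lemma~\ref{L:coer}. We have $B(g,h)=\langle(1-A)g,h\rangle$,
where
$$
Ag=(1-\Delta)^{-1}(3Q^2g_1+iQ^2g_2)
$$
is compact and self-adjoint on $H^1$. The kernel of $1-A$ is $\KKK$, and
$(1-A)Q=-2Q$. By the spectral facts of \S\ref{SS:lin}, $B$ is not
negative definite on any plane. So the remaining eigenvalues of $1-A$ are
positive, and they can accumulate only at $1$. Since
$B(g,Q)=-2\langle g,Q\rangle$, the spectral theorem gives
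\begin{equation}\label{E:base}
B(g,Q)=0\ \Longrightarrow\ B(g,g)\ge c\dist(g,\KKK)^2.
\end{equation}
Now let $\beta=-B(Z,Z)>0$. By \eqref{E:base}, $B(Z,Q)\ne0$. Given $h$, we
can therefore choose $s\in\RR$ with $B(h+sZ,Q)=0$. Then
\begin{align*}
c\dist(h+sZ,\KKK)^2&\le B(h,h)+2sB(h,Z)-\beta s^2\\
&\le B(h,h)+\frac2\beta B(h,Z)^2-\frac\beta2s^2.
\end{align*}
The lemma follows, because
$\dist(h,\KKK)\le\dist(h+sZ,\KKK)+|s|\|Z\|_{H^1}$.\qed

\section{Proof of the scattering criterion}\label{A:scatt}

We prove Lemma~\ref{L:scatt} by the classical splitting of Duhamel's
integral into a remote and a recent part \cite{LS,GV}; see also
\cite{Ta,DoMu}. Let $g(t)=\|u(t)\|_4$. Constants may depend on
$\sup_{t\ge0}\|u(t)\|_{H^1}$.

\medskip\noindent\emph{Step 1. Uniform smallness implies scattering.}
Suppose that $g\le\eps$ on $[t_1,\infty)$. By H\"older's inequality,
$$
\big\||u|^2u\big\|_{W^{1,4/3}}\le C\|u\|_4^2\|u\|_{W^{1,4}}
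\le C\eps^{4/3}\|u\|_{W^{1,4}}^{5/3}.
$$
By \eqref{E:Str}, $S(t)=\|u\|_{L^{8/3}([t_1,t],W^{1,4})}$ satisfies
$S\le C+C\eps^{4/3}S^{5/3}$. If $\eps$ is small, a continuity argument
shows that $S$ is bounded. Then
$|u|^2u\in L^{8/5}([t_1,\infty),W^{1,4/3})$, and $u$ scatters by
\eqref{E:Str}.

\medskip\noindent\emph{Step 2. Smallness on a long interval persists.}
For $t\ge\ell\ge1$, write
$$
u(t)=e^{it\Delta}u_0+i\Big(\int_0^{t-\ell}+\int_{t-\ell}^t\Big)
e^{i(t-s)\Delta}(|u|^2u)(s)\,ds.
$$
The remote part equals $e^{i\ell\Delta}u(t-\ell)-e^{it\Delta}u_0$, so it
is bounded in $L^2$. By the dispersive estimate, its $L^\infty$ norm is
at most $C\int_0^{t-\ell}(t-s)^{-3/2}\|u\|_3^3\,ds\le C\ell^{-1/2}$. Its
$L^4$ norm is thus at most $C\ell^{-1/4}$. The recent part has $L^4$ norm
at most $C\int_{t-\ell}^t(t-s)^{-3/4}g(s)^3\,ds$. Finally,
$\|e^{it\Delta}u_0\|_4\to0$. Hence there are $K$, independent of $\ell$,
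and $T=T(\ell)\ge\ell$ such that
\begin{equation}\label{E:g}
g(t)\le K\ell^{-1/4}+K\ell^{1/4}\max_{[t-\ell,t]}g^3,\qquad t\ge T.
\end{equation}
Put $\eps=2K\ell^{-1/4}$. Fix $\ell$ so large that Step~1 applies to
$\eps$ and that $K\ell^{1/4}\eps^3=2K^2\eps^2<\eps/2$. Suppose that
$g<\eps$ on $[t_1-\ell,t_1]$ for some $t_1\ge T$. At a first later time
with $g(t)=\eps$, \eqref{E:g} would give $g(t)<\eps$. So $g<\eps$ on
$[t_1,\infty)$, and $u$ scatters.

\medskip\noindent\emph{Step 3. Conclusion.}
Since $u$ does not scatter, Step~2 with $t_1=t+T$ shows that every
interval $[t,t+T]$ with $t\ge0$ contains a point where $g\ge\eps$. The
function $g$ is uniformly continuous, because $\partial_tu$ is bounded in
$H^{-1}$ and $\|f\|_4\le C\|f\|_{H^{-1}}^{1/8}\|f\|_{H^1}^{7/8}$.
Therefore $\int_t^{t+T}g^{12}$ is bounded below uniformly in
$t\ge0$.\qed

\begin{thebibliography}{99}

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev
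inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{CFR} L. Campos, L. G. Farah and S. Roudenko, \emph{Threshold
solutions for the nonlinear Schr\"odinger equation}, Rev. Mat. Iberoam.
38 (2022), 1637--1708.

\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger equations},
Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai,
\emph{Spectra of linearized operators for NLS solitary waves}, SIAM J.
Math. Anal. 39 (2007/08), 1070--1111.

\bibitem{CW} M. Chen and H. Wang, \emph{Dynamics of subcritical threshold
solutions for the three-dimensional energy-critical NLS},
arXiv:2611.09185.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and
T. Tao, \emph{Global existence and scattering for rough solutions of a
nonlinear Schr\"odinger equation on $\RR^3$}, Comm. Pure Appl. Math. 57
(2004), 987--1014.

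\bibitem{DoMu} B. Dodson and J. Murphy, \emph{A new proof of scattering
below the ground state for the non-radial focusing NLS}, Math. Res. Lett.
25 (2018), 1805--1825.

\bibitem{DHR} T. Duyckaerts, J. Holmer and S. Roudenko, \emph{Scattering
for the non-radial 3D cubic nonlinear Schr\"odinger equation}, Math. Res.
Lett. 15 (2008), 1233--1250.

\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Dynamic of threshold
solutions for energy-critical NLS}, Geom. Funct. Anal. 18 (2009),
1787--1840.

\bibitem{DR} T. Duyckaerts and S. Roudenko, \emph{Threshold solutions for
the focusing 3D cubic Schr\"odinger equation}, Rev. Mat. Iberoam. 26
(2010), 1--56; arXiv:0806.1752.

\bibitem{DR2} T. Duyckaerts and S. Roudenko, \emph{Going beyond the
threshold: scattering and blow-up in the focusing NLS equation}, Comm.
Math. Phys. 334 (2015), 1573--1615.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Scattering theory in the
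energy space for a class of nonlinear Schr\"odinger equations}, J. Math.
Pures Appl. 64 (1985), 363--401.

\bibitem{Gl} R. T. Glassey, \emph{On the blowing up of solutions to the
Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. 18
(1977), 1794--1797.

\bibitem{Gr} M. Grillakis, \emph{Analysis of the linearization around a
critical point of an infinite-dimensional Hamiltonian system}, Comm. Pure
Appl. Math. 43 (1990), 299--333.

\bibitem{HR} J. Holmer and S. Roudenko, \emph{A sharp condition for
scattering of the radial 3D cubic nonlinear Schr\"odinger equation},
Comm. Math. Phys. 282 (2008), 435--467.

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness,
scattering and blow-up for the energy-critical, focusing, non-linear
Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006),
645--675.

\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of
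$\Delta u-u+u^p=0$ in $\RR^n$}, Arch. Rational Mech. Anal. 105 (1989),
243--266.

\bibitem{LS} J.-E. Lin and W. A. Strauss, \emph{Decay and scattering of
solutions of a nonlinear Schr\"odinger equation}, J. Funct. Anal. 30
(1978), 245--263.

\bibitem{LZ} Z. Lin and C. Zeng, \emph{Instability, index theorem, and
exponential trichotomy for linear Hamiltonian PDEs}, Mem. Amer. Math.
Soc. 275 (2022), no. 1347.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle
in the calculus of variations. The locally compact case, part 2}, Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem{OT} T. Ogawa and Y. Tsutsumi, \emph{Blow-up of $H^1$ solution
for the nonlinear Schr\"odinger equation}, J. Differential Equations 92
(1991), 317--330.

\bibitem{St} W. A. Strauss, \emph{Existence of solitary waves in higher
dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

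\bibitem{SZ1} Q. Su and Z. Zhao, \emph{Dynamics of subcritical threshold
solutions for energy-critical NLS}, arXiv:1811.07239.

\bibitem{SZ2} Q. Su and Z. Zhao, \emph{Scattering below the ground state
for the three-dimensional focusing energy-critical NLS},
arXiv:2609.30228.

\bibitem{Ta} T. Tao, \emph{On the asymptotic behavior of large radial
data for a focusing non-linear Schr\"odinger equation}, Dyn. Partial
Differ. Equ. 1 (2004), 1--48.

\bibitem{We83} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations
and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983),
567--576.

\bibitem{We85} M. I. Weinstein, \emph{Modulational stability of ground
states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16
(1985), 472--491.

\bibitem{YZZ1} K. Yang, C. Zeng and X. Zhang, \emph{Dynamics of threshold
solutions for energy critical NLS with inverse square potential}, SIAM J.
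Math. Anal. 54 (2022), 173--219.

\bibitem{YZZ2} K. Yang, C. Zeng and X. Zhang, \emph{The uniqueness of the
ground state and the dynamics of nonlinear Schr\"odinger equation with
inverse square potential}, arXiv:2603.10338.

\end{thebibliography}

\end{document}
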